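\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\K}{{\mathcal K}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\eu}{{\rm e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hell}{\boldsymbol{({\rm H}_\ell)}}
\newcommand{\Hc}{\boldsymbol{({\rm H}_c)}}
\newcommand{\dt}{\frac{d}{dt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{The exact bifurcation diagram for the critical\\ $p$-Laplace equation in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the positive radial solutions of
\[
\Delta_p u+\K(|x|)\,u^{q-1}=0\quad\text{for }|x|<\RR,\qquad u=0\quad\text{for }|x|=\RR,
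\]
where $x\in\mathbb R^n$, $q=\frac{np}{n-p}$ and $\K(r)=A+Br^\ell+o(r^\ell)$ near $0$. For $\frac{2n}{n+2}\le p\le2$, Dalbono, Franca and Sfecci found a bifurcation at $\ell^*_p=\frac{n-p}{p-1}$. We prove their result for every $1<p<n$ and for continuous $\K$. Their global hypotheses are replaced by one integral condition, which is automatic when $\ell\le\frac n{p-1}$.

We then find the exact number of solutions when $r\K'(r)$ is a positive log-concave function of $\ln r$, as it is for $\K=A+Br^\ell$. If $\ell<\ell^*_p$, every ball carries exactly one solution. If $\ell=\ell^*_p$, there is exactly one above an explicit radius and none otherwise. If $\ell>\ell^*_p$, there are exactly zero, one or two solutions below, at or above a critical radius. No upper bound holds for general increasing $\K$.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC)}: 35J92; Secondary: 35B32, 35B33, 35B09, 34B18.\\
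\textbf{Keywords:} Scalar curvature equation, exact multiplicity, radial solutions, order of flatness, Fowler transformation, Pohozaev identity.

\section{Introduction}

Let $1<p<n$, let $q=\frac{np}{n-p}$, and let $\K:[0,+\infty)\to(0,+\infty)$ be continuous. We study how the number of radial solutions of
\begin{equation}\label{P}
\begin{cases}
\Delta_pu+\K(|x|)\,u^{q-1}=0,\quad u>0,& |x|<\RR,\\
u=0,&|x|=\RR,
\end{cases}
\end{equation}
depends on $\RR$. Here $x\in\mathbb R^n$ and $\Delta_pu={\rm div}(|\nabla u|^{p-2}\nabla u)$. Radial solutions are always understood to be \emph{regular}, that is, to solve
\begin{equation}\label{ode}
(r^{n-1}|u'|^{p-2}u')'+r^{n-1}\K(r)\,u^{q-1}=0,\qquad u(0)=d>0,\quad u'(0)=0 .
\end{equation}
We write $u(r;d)$ for the solution of \eqref{ode}. The answer is governed by the \emph{order of flatness} $\ell$ of $\K$ at the origin:
\begin{description}
\item[$\Hell$] $\K(r)=A+Br^\ell+o(r^\ell)$ as $r\to0$, where $A,B,\ell>0$.
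\end{description}

For $p=2$, Bianchi and Egnell \cite{BE} and Lin and Lin \cite{LL} discovered that small balls carry a radial solution if $\ell<n-2$ and do not if $\ell\ge n-2$. Related results were obtained by Ai and Cowan \cite{AC} and by Naimen and Takahashi \cite{NT}. For general $p$ the threshold is
\[
\ell^*_p=\frac{n-p}{p-1}.
\]
The most complete result known to us is due to Dalbono, Franca and Sfecci. We quote it from the arXiv version of their paper.

\medskip\noindent{\bf Theorem A \cite{DFS}.} {\em Let $\frac{2n}{n+2}\le p\le2$, and let $\K$ be $C^1$ and satisfy $\Hell$ with a remainder $h$ such that also $rh'(r)=o(r^\ell)$. If $\ell<\ell^*_p$, then \eqref{P} has a radial solution for each $\RR$. If $\ell\ge\ell^*_p$, it has none for small $\RR$.

Suppose that $\ell\ge\ell^*_p$ and that one of the following holds:
\begin{itemize}
\item $\K$ is increasing;
\item $\ell\le\frac n{p-1}$, $\K$ lies between two positive constants, and $\K(\eu^t)$ is uniformly continuous for $t\ge0$;
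\item $\ell\le\frac n{p-1}$, and for some $\rho_1>0$ one has $\K\ge\K(\rho_1)$ on $[\rho_1,+\infty)$.
\end{itemize}
Then there is $\RR_0>0$ such that there is no radial solution for $\RR<\RR_0$ and at least one for $\RR>\RR_0$. If moreover $\ell>\ell^*_p$, there is at least one for $\RR=\RR_0$ and there are at least two for $\RR>\RR_0$.}

\medskip
The removal of the restriction on $p$, and solvability at $\RR=\RR_0$ when $\ell=\ell^*_p$, are left open in \cite{DFS}. Moreover, Theorem A gives no upper bound on the number of solutions when they exist. We improve it in three directions.

First, we cover all $1<p<n$ and replace the three global alternatives by a single weaker condition. Second, for a class of coefficients containing the model $A+Br^\ell$, we determine the number of radial solutions in every ball. This is our main result. Third, we show that neither of our two global hypotheses can be dropped.

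To state the results, set
\begin{equation}\label{defI}
\II=\int_0^{+\infty}\frac{\K(r)-A}{r^{1+\frac n{p-1}}}\,dr,\qquad\qquad
\RR_*=\left(\frac{p(n-1)}{n-p}\,\frac AB\right)^{\frac{p-1}{n-p}} .
\end{equation}
Under $\Hell$ the negative part of the integrand is integrable, so $\II\in(-\infty,+\infty]$. If $\ell\le\frac n{p-1}$, then $\II=+\infty$. If $\K$ is increasing, then $\II>0$. Thus each alternative in Theorem A implies $\II>0$.

\begin{theorem}\label{t.general}
Let $1<p<n$ and assume $\Hell$.
\begin{itemize}
\item[(i)] If $\ell<\ell^*_p$, then \eqref{P} has a radial solution for each $\RR>0$.
\item[(ii)] If $\ell=\ell^*_p$, there is $\RR_0\in(0,\RR_*]$ such that \eqref{P} has no radial solution for $\RR<\RR_0$ and at least one for $\RR>\RR_0$.
\item[(iii)] If $\ell>\ell^*_p$ and $\II>0$, there is $\RR_0>0$ such that \eqref{P} has no radial solution for $\RR<\RR_0$, at least one for $\RR=\RR_0$, and at least two for $\RR>\RR_0$.
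\item[(iv)] If $\ell>\ell^*_p$ and $\II\le0$, then either the conclusion of (iii) holds or no ball carries a radial solution.
\end{itemize}
\end{theorem}

For the exact count we use the following concavity assumption.
\begin{description}
\item[$\Hc$] On $(0,+\infty)$, $\K$ is $C^2$, $\K'>0$, and $r\K''(r)/\K'(r)$ is nonincreasing.
\end{description}
It says that $r\K'(r)$ is a log-concave function of $\ln r$. It holds for $A+Br^\ell$, for $(1+r^\ell)^\sigma$ with $0<\sigma\le1$, for $1+\ln(1+r^\ell)$ and for $2-\eu^{-r^\ell}$.

\begin{theorem}\label{t.exact}
Let $1<p<n$ and assume $\Hell$ and $\Hc$.
\begin{itemize}
\item[(i)] If $\ell<\ell^*_p$, then \eqref{P} has exactly one radial solution for each $\RR>0$.
\item[(ii)] If $\ell=\ell^*_p$, then \eqref{P} has no radial solution for $\RR\le\RR_*$ and exactly one for $\RR>\RR_*$.
\item[(iii)] If $\ell>\ell^*_p$, there is $\RR_0>0$ such that \eqref{P} has no radial solution for $\RR<\RR_0$, exactly one for $\RR=\RR_0$, and exactly two for $\RR>\RR_0$.
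\end{itemize}
\end{theorem}

Replacing $u(x)$ by $\RR^{(n-p)/p}u(\RR x)$ moves \eqref{P} to the unit ball, with coefficient $\K(\RR|x|)$. (The parameter must enter through this dilation, because a constant factor in front of $\K$ is absorbed by rescaling $u$.) With $\K=1+r^\ell$ and $\lambda=\RR^\ell$ we obtain the following.

\begin{corollary}\label{c.model}
Let $1<p<n$ and $\ell,\lambda>0$. Consider the positive radial solutions of
\[
\Delta_pu+(1+\lambda|x|^\ell)\,u^{q-1}=0\quad\text{for }|x|<1,\qquad u=0\quad\text{for }|x|=1 .
\]
\begin{itemize}
\item[(i)] If $\ell<\ell^*_p$, there is exactly one for each $\lambda$.
\item[(ii)] If $\ell=\ell^*_p$, there is none for $\lambda\le\frac{p(n-1)}{n-p}$ and exactly one for $\lambda>\frac{p(n-1)}{n-p}$.
\item[(iii)] If $\ell>\ell^*_p$, there is $\lambda_0>0$ such that there is none for $\lambda<\lambda_0$, exactly one for $\lambda=\lambda_0$, and exactly two for $\lambda>\lambda_0$.
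\end{itemize}
\end{corollary}

For $p=2$ and $\ell=n-2$, nonexistence for $\lambda\le\frac{2(n-1)}{n-2}$ and existence for large $\lambda$ were proved in \cite{NT}. Part (ii) shows that their constant is optimal. The uniqueness statements for $\ell\le\ell^*_p$ are close in spirit to the Pohozaev-type criteria of \cite{KYY,Y,SW}. To our knowledge, the bound ``at most two'' for $\ell>\ell^*_p$ is new even for the Laplacian.

The last theorem shows what happens without the assumptions $\II>0$ and $\Hc$.

\begin{theorem}\label{t.sharp}
Let $1<p<n$.
\begin{itemize}
\item[(a)] Let $\K$ satisfy $\Hell$, be $C^1$ on $(0,+\infty)$, nondecreasing on $[0,\rho]$ and nonincreasing on $[\rho,+\infty)$ for some $\rho>0$. Then \eqref{P} has a radial solution for some $\RR$ if and only if $\II>0$. For every $\ell>\frac n{p-1}$ there are such coefficients with $\II\le0$.
\item[(b)] Given $\ell,B>0$ and $k\ge1$, there is $\K$, smooth with $\K'>0$ on $(0,+\infty)$ and equal to $1+Br^\ell$ near $0$, such that \eqref{P} has at least $k$ radial solutions for $\RR=1$. If $\ell=\ell^*_p$ and $B$ is so small that $\RR_*>1$, one can also arrange that $\RR_0<\RR_*$ and that there is a radial solution for $\RR=\RR_0$.
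\end{itemize}
\end{theorem}

So, for increasing $\K$ with $\ell=\ell^*_p$, both alternatives at $\RR=\RR_0$ left open in \cite{DFS} occur. Weighted integrals like $\II$ are familiar from the classification of entire solutions, and the ``only if'' part of (a) follows the pattern of the structure theorems in \cite{KYY,YY}. We include its short proof for completeness. Outside the class in (a), we do not decide which alternative holds in Theorem~\ref{t.general}(iv).

\subsection{On the proofs of the theorems}

As in \cite{LL,DFS}, we study the first zero $R(d)$ of $u(\cdot\,;d)$, with $R(d)=+\infty$ if there is none. Radial solutions of \eqref{P} correspond to the roots of $R(d)=\RR$. The function $R$ is continuous and $R(0^+)=+\infty$. We prove that
\begin{equation}\label{limits}
\lim_{d\to+\infty}R(d)=
\begin{cases}0&\text{if }\ell<\ell^*_p,\\ \RR_*&\text{if }\ell=\ell^*_p,\\ +\infty&\text{if }\ell>\ell^*_p,\end{cases}
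\end{equation}
and that $R(d)$ is finite for large $d$ when $\II>0$. The argument uses a blow-up and energy estimates on a bounded interval. It avoids invariant manifolds, whose smoothness requirement causes the restriction on $p$ in \cite{DFS}.

The main step is to show, under $\Hc$, that
\begin{equation}\label{fold}
R'(d)=0\quad\Longrightarrow\quad \ell>\ell^*_p\ \text{ and }\ R''(d)>0 .
\end{equation}
We first prove that $\partial_du$ has exactly one interior zero at a critical point of $R$. For this we use the monotonicity in $d$ of a partial mass, an idea that comes from the study of Liouville equations and systems \cite{LZ,PT}.

The sign of $R''$ is then that of an integral which is cubic in the first variations and whose integrand changes sign. We insert a weight that turns it into a quadratic integral of known sign, and a Pohozaev function shows that the weight is monotone. This is modelled on variation diminishing arguments \cite{Ka}. One Pohozaev function works for $p\le2$, and a dual one works for $q\ge2$. Together they cover all $p$.

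Section~\ref{s.prel} fixes the notation, and Section~\ref{s.basic} collects elementary facts on $R$. We prove \eqref{limits} in Section~\ref{s.large} and \eqref{fold} in Section~\ref{s.crit}. The theorems are deduced in Section~\ref{s.proofs}.

\section{Fowler variables, notation and energy identities}\label{s.prel}

We write
\[
p'=\frac p{p-1},\qquad\alpha=\frac{n-p}p,\qquad m=\ell^*_p,\qquad N=\frac n{p-1},\qquad\mu=q-p .
\]
These constants satisfy $\alpha<m<N$ and
\[
q\alpha=n,\quad p'\alpha=m,\quad\mu\alpha=p,\quad(p-1)(m-\alpha)=\alpha,\quad q(m-\alpha)=N,\quad n+m=(n-1)p' .
\]
In particular $q/p'=n/m$ and $\RR_*^m=\frac{(n+m)A}{mB}$.

As long as $u>0$, problem \eqref{ode} is equivalent to
\begin{equation}\label{uy}
u'=-(r^{1-n}y)^{\frac1{p-1}},\qquad y(r)=\int_0^rs^{n-1}\K(s)u(s)^{q-1}\,ds,\qquad u(0)=d,
\end{equation}
and hence to
\[
u(r)=d-\int_0^rs^{\frac1{p-1}}\Big(\int_0^1z^{n-1}\K(zs)\,u(zs)^{q-1}dz\Big)^{\frac1{p-1}}ds .
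\]
The right-hand side is a smooth map of $d$ and of the positive continuous functions $u,\K$. On a short interval it is a contraction in $u$. So the solution exists and is unique near $0$, and there $u$ and $r^{-n}y$ depend smoothly on $(d,\K)$ in the uniform norm.

For $r>0$ the system for $(u,y)$ is smooth in $(u,y)$ while $u,y>0$. Since $u$ decreases and $y$ increases, the solution continues up to $R=R(d)\in(0,+\infty]$. The smooth dependence persists on compact subsets of $[0,R)$. If $R<+\infty$, then $u'(R)<0$.

Put $t=\ln r$, $T=\ln R$ and $K(t)=\K(\eu^t)$, and let a dot denote $d/dt$. From now on $x$ is the Fowler variable. We use it together with the logarithmic derivatives of $u$ and $y$, cf.\ \cite{BG}:
\[
x=r^\alpha u,\qquad X=-\frac{\dot u}u=\frac{r^{-m}y^{\frac1{p-1}}}u,\qquad Y=\frac{\dot y}y,\qquad W=uy .
\]
For $t<T$ these functions are positive, and
\begin{gather}
W=x^pX^{p-1},\qquad WX=r^{-m}y^{p'},\qquad WY=Kx^q,\label{alg}\\
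\dot x=(\alpha-X)x,\qquad\dot W=W(Y-X),\qquad\dot X=X\Big(X-m+\frac Y{p-1}\Big).\label{sys}
\end{gather}
If $K$ is $C^1$, then also
\begin{equation}\label{sysY}
\dot Y=Y\big(n+Z-(q-1)X-Y\big),\qquad\text{where }Z=\dot K/K .
\end{equation}
As $t\to-\infty$ we have $X\to0$, $Y\to n$ and $W=O(\eu^{nt})$. If $T<+\infty$, then as $t\to T$ we have $W\to0$ and $Y\to0$, while $WX$ has a positive finite limit.

For a constant $c$, the energy of the equation with coefficient frozen at $c$ satisfies
\begin{equation}\label{Hc}
H_c=\frac1{p'}W(X-m)+\frac cq\,x^q,\qquad\dot H_c=(K-c)(X-\alpha)\,x^q .
\end{equation}
This follows from \eqref{alg} and \eqref{sys}, and needs only the continuity of $K$. If $K$ is $C^1$, the Pohozaev energy satisfies
\begin{equation}\label{H}
H=\frac1{p'}W(X-m)+\frac Kq\,x^q,\qquad\dot H=\frac1q\dot Kx^q .
\end{equation}
All these energies vanish at $r=0$. At a finite $R$ they all equal $R^{-m}y(R)^{p'}/p'>0$. Arguments of functions are values of $t$ in Section~\ref{s.crit} and values of $r$ elsewhere.

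\section{Elementary properties of the function $R(d)$}\label{s.basic}

\begin{lemma}\label{l.X}
For $0<r<R$ we have $X(r)\big(1-(r/R)^m\big)<m$. In particular $X<m$ if $R=+\infty$.
\end{lemma}

\begin{proof}
Since $y$ is strictly increasing,
\[
u(r)\ge\int_r^R|u'|\,ds>\frac1m\,y(r)^{\frac1{p-1}}(r^{-m}-R^{-m})=\frac1m\,u(r)X(r)\big(1-(r/R)^m\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{p.cont}
With values in $(0,+\infty]$, $R$ is continuous in $d$ and in $\K$ (for locally uniform convergence). As $d\to0$, we have $R(d)\to+\infty$ and $u/d\to1$ locally uniformly.
\end{proposition}

\begin{proof}
Lower semicontinuity follows from continuous dependence on compact subsets of $[0,R)$. If $R<+\infty$, then $X(r)\to+\infty$ as $r\to R$. For $r$ close to $R$, Lemma~\ref{l.X} bounds the first zero by $r(1-m/X(r))^{-1/m}$. This bound is continuous in the data and tends to $R$ as $r\to R$, which gives upper semicontinuity.

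Finally, for each $r_1>0$, \eqref{uy} gives $0\le1-u/d\le C(r_1)\,d^{\mu/(p-1)}$ on $[0,\min\{r_1,R\}]$.
\end{proof}

The next fact is classical, see \cite{DN,KNY}.

\begin{lemma}\label{l.incr}
Let $K$ be $C^1$ with $\dot K>0$. Then $R(d)<+\infty$ for all $d$. For $t<T$ we have $H>0$ and
\begin{equation}\label{Xdot}
\dot X=X\Big(\frac{p'H}W+\frac{\mu\,Y}{q(p-1)}\Big)>0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{H}, $H$ is positive and increasing. Formula \eqref{Xdot} follows from \eqref{alg}--\eqref{sys}. If $R=+\infty$, then $X<m$, so $H/W$ and $Y$ are integrable on $\{t\ge0\}$ by \eqref{Xdot}. But then $W$ is bounded by \eqref{sys}, and $H/W$ cannot be integrable.
\end{proof}

\section{The behaviour of $R(d)$ for large $d$}\label{s.large}

In this section we assume only $\Hell$. Let $\ep=d^{-1/\alpha}$. The function $s\mapsto u(\ep s;d)/d$ is the regular solution with initial value $1$ and coefficient $\K(\ep s)$. As $d\to+\infty$, it converges in $C^1_{\rm loc}$ to the solution with constant coefficient $A$. This is the Aubin--Talenti function
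\[
U(s)=(1+cs^{p'})^{-\alpha},\qquad c=c(A,n,p)>0 .
\]
Let $x_*,X_*,y_*$ be the variables associated with $U$. Then $R(d)/\ep\to+\infty$ and, locally uniformly in $s$,
\[
x(\ep s)\to x_*(s),\qquad X(\ep s)\to X_*(s),\qquad\ep^{-\alpha}y(\ep s)\to y_*(s).
\]
As $s\to+\infty$, the functions $s^Nx_*^q$ and $y_*$ have positive finite limits, and $X_*\to m$. We call $y_\infty$ the limit of $y_*$. By \eqref{Hc}, for each $L>0$,
\begin{equation}\label{kappa}
\lim_{d\to+\infty}\ep^{-\ell}H_A(L\ep)=B\kappa(L),\qquad\kappa(L)=\int_0^Ls^{\ell-1}(X_*-\alpha)\,x_*^q\,ds .
\end{equation}
If $\ell\ge N$, then $\kappa(L)\to+\infty$ as $L\to+\infty$. If $\ell<N$, we integrate by parts using $(X_*-\alpha)x_*^q=-s(x_*^q)'/q$ and get
\[
\kappa(L)\to\kappa_\infty=\frac\ell q\int_0^{+\infty}s^{\ell-1}x_*^q\,ds\in(0,+\infty).
\]

\begin{lemma}\label{l.tail}
Fix $r_1>0$. There are $L,C>0$ such that, for all large $d$, we have $H_A(L\ep)>0$ and the following holds for $r\in(0,r_1]$ with $r<R(d)$:
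\begin{gather}
X>\alpha\quad\text{and}\quad m-X\le Cx^\mu\qquad\text{if }r\ge L\ep,\label{tail1}\\
x+Xx\le C\min\{(r/\ep)^\alpha,\,(\ep/r)^{m-\alpha}\}.\label{tail2}
\end{gather}
\end{lemma}

\begin{proof}
Choose $r_0\in(0,r_1)$ with $\K\ge A$ on $[0,r_0]$, and put $C_1=\frac{p'A}q(r_1/r_0)^N\alpha^{1-p}$. Fix $L\ge1$ with
\[
\kappa(L)>0,\qquad X_*(L)>\alpha,\qquad C_1x_*(L)^\mu<\tfrac12(m-\alpha).
\]
For large $d$ we then have $L\ep<\min\{r_0,R\}$, $H_A(L\ep)>0$, $X(L\ep)>\alpha$ and $C_1x(L\ep)^\mu<\frac12(m-\alpha)$.

Let $r\in[L\ep,r_1]$, $r<R$, be such that $X\ge\alpha$ on $[L\ep,r]$. We claim that
\begin{equation}\label{claim}
m-X(r)\le C_1x(r)^\mu .
\end{equation}
We may assume $X(r)<m$. Since $\dot X>0$ wherever $X\ge m$, we get $X<m$ on $(0,r]$. Hence $s^{m-\alpha}x(s)$ increases there. Put $\bar r=\min\{r,r_0\}$. By \eqref{Hc}, $H_A$ is nondecreasing on $[L\ep,\bar r]$ and $H_0$ is nondecreasing on $[\bar r,r]$. Therefore
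\[
H_0(r)\ge H_0(\bar r)\ge-\frac Aq\,x(\bar r)^q\ge-\frac Aq\Big(\frac{r_1}{r_0}\Big)^Nx(r)^q .
\]
As $p'H_0=x^pX^{p-1}(X-m)$ and $X\ge\alpha$, this gives \eqref{claim}.

Now $x$ is nonincreasing on $[L\ep,r]$, so \eqref{claim} implies $X(r)>\frac12(m+\alpha)$. Thus $X$ cannot return to the value $\alpha$, and \eqref{tail1} follows.

We also get $x(r)\le x(L\ep)(L\ep/r)^{(m-\alpha)/2}$. Integrating $\dt\ln(r^{m-\alpha}x)=m-X\le C_1x^\mu$, we find $x\le C(\ep/r)^{m-\alpha}$ for $r\ge L\ep$. Since $u\le d$, we always have $x\le(r/\ep)^\alpha$. This proves the bound for $x$ in \eqref{tail2}.

Finally, $(q-1)(m-\alpha)>\alpha$, so
\begin{equation}\label{yint}
y(r)=\int_0^rs^{\alpha-1}\K\,x^{q-1}\,ds\le C\ep^\alpha\min\{1,(r/\ep)^n\}.
\end{equation}
The bound for $Xx=r^{\alpha-m}y^{1/(p-1)}$ follows, because $N\ge m$.
\end{proof}

Suppose that $d\to+\infty$, $r_d\le\min\{R(d),r_1\}$ and $r_d/\ep\to+\infty$. By \eqref{tail2},
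\[
|X-\alpha|\,x^q\le C\min\{(r/\ep)^n,(\ep/r)^N\}.
\]
Also $|\K-A|\le Cr^{\ell'}$ on $[0,r_1]$ for each $\ell'\in(0,\ell]$. Dominated convergence in \eqref{yint} and in the integral of \eqref{Hc} gives
\begin{equation}\label{dom}
\ep^{-\alpha}y(r_d)\to y_\infty,\qquad\ep^{-\ell}H_A(r_d)\to B\kappa_\infty\ \text{ if }\ell\le m,\qquad\ep^{-m}H_A(r_d)\to0\ \text{ if }\ell>m .
\end{equation}
For the last limit, choose $\ell'\le\ell$ in $(m,N)$, so that $H_A(r_d)=O(\ep^{\ell'})$.

\begin{proposition}\label{p.limits}
Under $\Hell$, formula \eqref{limits} holds.
\end{proposition}

\begin{proof}
Fix $r_1>0$ and put $r_d=\min\{R(d),r_1\}$. By \eqref{alg}, $p'H_A=r^{-m}y^{p'}-mW+p'Ax^q/q$. The last two terms vanish at $r=R$. If $r_1<R$, then $x(r_1)^q=O(\ep^N)=o(\ep^m)$. Hence
\begin{equation}\label{balance}
p'\ep^{-m}H_A(r_d)\le r_d^{-m}\big(y_\infty^{p'}+o(1)\big),\qquad\text{with equality when }R(d)\le r_1 .
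\end{equation}

If $\ell<m$, the left-hand side tends to $+\infty$. So $r_d\to0$, and $R(d)\to0$.

If $\ell>m$, the left-hand side tends to $0$, so equality fails for large $d$. Thus $R(d)>r_1$ eventually, and $r_1$ is arbitrary.

Let $\ell=m$. By \eqref{uy}, $(y_*^{p'})'=-\frac{p'A}q\,s^{n+m}(U^q)'$. Integration by parts gives
\[
y_\infty^{p'}=\frac{p'A(n+m)}q\int_0^{+\infty}s^{m-1}x_*^q\,ds=p'B\kappa_\infty\,\RR_*^m .
\]
So the left-hand side of \eqref{balance} tends to $y_\infty^{p'}\RR_*^{-m}$, and $\limsup r_d\le\RR_*$. If we choose $r_1>\RR_*$, then $r_d=R(d)$ for large $d$. The equality case of \eqref{balance} gives $R(d)\to\RR_*$.
\end{proof}

\begin{proposition}\label{p.cross}
Assume $\Hell$ and $\II>0$. Then $R(d)<+\infty$ for all large $d$.
\end{proposition}

\begin{proof}
Choose $r_1$ so large that
\begin{equation}\label{r1}
N\int_0^{r_1}(\K-A)\,r^{-N-1}dr>Ar_1^{-N}.
\end{equation}
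Suppose that $R(d)=+\infty$ along a sequence $d\to+\infty$. Then $X<m$. By Lemma~\ref{l.tail} and \eqref{dom}, for each fixed $r\in(0,r_1]$,
\[
X(r)\to m,\qquad\ep^{-N}x(r)^q\to\gamma r^{-N},\qquad\text{where }\gamma=\big(y_\infty^{1/(p-1)}/m\big)^q .
\]
Since $H_A(L\ep)>0$ and $X(r_1)<m$, \eqref{Hc} gives
\[
\int_{L\ep}^{r_1}(\K-A)(X-\alpha)\,x^q\,\frac{dr}r\le H_A(r_1)\le\frac Aq\,x(r_1)^q .
\]
Divide by $\ep^N$. On $[L\ep,r_0]$, with $r_0$ as in the proof of Lemma~\ref{l.tail}, the integrand is nonnegative and Fatou's lemma applies. On $[r_0,r_1]$ it is bounded, by \eqref{tail2}. Since $m-\alpha=N/q$, the limiting inequality contradicts \eqref{r1}.
\end{proof}

\section{The critical points of $R(d)$}\label{s.crit}

In this section we assume $\Hell$ and $\Hc$, so Lemma~\ref{l.incr} applies. The function
\[
\eta=\ddot K/\dot K=1+r\K''/\K'
\]
is continuous and nonincreasing, and $\dot Z=Z(\eta-Z)$. Moreover
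\begin{equation}\label{etaell}
\eta\le\ell .
\end{equation}
Indeed, if $\eta(t_0)>\ell$, then $\dot K$ and $K-A$ are $O(\eu^{\eta(t_0)t})$ as $t\to-\infty$, against $\Hell$.

We call $d$ \emph{critical} if $R'(d)=0$. Integrals without limits are taken over $(-\infty,T)$ with respect to $t$.

\subsection{Variations with respect to the initial value}

Let $\delta=d\,\partial/\partial d$. For $t<T$ define
\begin{gather*}
\phi=\delta\ln u,\qquad\omega=\frac{\delta\ln y}{p-1},\\
\xi=\delta\ln X=\omega-\phi,\qquad\zeta=-\delta\ln Y=(p-1)\omega-(q-1)\phi .
\end{gather*}
Then $\mu\phi=(p-1)\xi-\zeta$ and $\mu\omega=(q-1)\xi-\zeta$. Applying $\delta$ to $\dt\ln u=-X$ and $\dt\ln y=Y$, we get
\begin{equation}\label{lin}
\dot\phi=-X\xi,\qquad\dot\omega=-\frac{Y\zeta}{p-1},\qquad\dot\xi=X\xi-\frac{Y\zeta}{p-1},\qquad\dot\zeta=(q-1)X\xi-Y\zeta .
\end{equation}
Consequently
\begin{equation}\label{linW}
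\dt(W\xi)=WY\Big(\xi-\frac\zeta{p-1}\Big),\qquad\dt(W\zeta)=WX\big((q-1)\xi-\zeta\big).
\end{equation}
At $r=0$, the functions $u$ and $r^{-n}y$ equal $d$ and $Ad^{q-1}/n$. So, as $t\to-\infty$,
\begin{equation}\label{origin}
\phi\to1,\qquad\omega\to\frac{q-1}{p-1},\qquad\delta\phi\text{ and }\delta\omega\text{ are bounded}.
\end{equation}

Integrating the first equation of \eqref{linW}, and applying $\delta$ to $H=\frac1q\int_{-\infty}^t\dot Kx^q$, we obtain
\begin{equation}\label{two}
(p-1)W\xi=\mu\int_{-\infty}^tKx^q\phi,\qquad
(p-1)W\Big[\frac{\dot X}X\,\phi+(X-\alpha)\xi\Big]=\int_{-\infty}^t\dot Kx^q\phi .
\end{equation}
In the second formula we used $\delta W=W(p\phi+(p-1)\xi)$ and $\delta(Kx^q)=qWY\phi$.

The nonlinearity may fail to be smooth at $u=0$, so the other endpoint needs some care.

\begin{lemma}\label{l.end}
The function $R$ is $C^2$. If $d$ is critical, then as $t\to T$:
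\begin{itemize}
\item $\phi$ and $\omega$ tend to a common finite limit $\phi_T\ne0$;
\item $\delta\omega$ is bounded, and $u\,\delta\phi\to|\dot u(T)|\,d^2R''(d)/R(d)$.
\end{itemize}
\end{lemma}

\begin{proof}
Near the zero, take $v=u$ as the independent variable and write $t=\tau(v,d)$, $y=w(v,d)$. Then
\[
\tau_v=-\eu^{m\tau}w^{-\frac1{p-1}},\qquad w_v=-\eu^{(n+m)\tau}K(\tau)\,v^{q-1}w^{-\frac1{p-1}} .
\]
The right-hand sides and their first two derivatives in $(\tau,w)$ are continuous for $v\ge0$. The data at a small $v_0>0$ are $C^2$ in $d$, by the implicit function theorem. Hence $\tau$, $w$ and $\tau_v$ have two $d$-derivatives that are continuous up to $v=0$. In particular $T=\tau(0,d)$ is $C^2$.

Let $d$ be critical, so that $\delta\tau=O(v)$. Differentiating $u(\tau;d)=v$ and $y(\tau;d)=w$ gives
\begin{align*}
\delta u&=-\dot u\,\delta\tau,&\delta^2u&=-\dot u\,\delta^2\tau-2\,\delta\dot u\,\delta\tau-\ddot u\,(\delta\tau)^2,\\
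\delta y&=\delta w-\dot y\,\delta\tau,&\delta^2y&=\delta^2w-\dot y\,\delta^2\tau-2\,\delta\dot y\,\delta\tau-\ddot y\,(\delta\tau)^2 .
\end{align*}
We have $\delta w(0,d)\ne0$. Otherwise $(\delta\tau,\delta w)$ would vanish identically by linear uniqueness, and so would $(\phi,\omega)$, against \eqref{origin}. So $\omega$ has a nonzero limit. Since $\delta u\to0$ and $\delta\dot u/\dot u=\omega$, l'H\^opital's rule shows that $\phi=\delta u/u$ has the same limit.

Now $\delta\dot u=\omega\dot u$, $\delta\dot y=(q-1)\phi\dot y$ and $\ddot u$ are bounded, and $\ddot y=O(1+v^{q-2})$. Hence $\delta^2y$ is bounded and $\delta^2u\to|\dot u(T)|\,\delta^2T$. To conclude, note that $u\,\delta\phi=\delta^2u-u\phi^2$, and that $\delta^2T=d^2R''/R$ at a critical point.
\end{proof}

Thus, for critical $d$, the functions $\phi,\omega,\xi,\zeta$ are bounded on $(-\infty,T)$, and $\xi\to0$ as $t\to T$. Also $WX$ and $WY$ are integrable, and $W$ vanishes at both endpoints. These facts justify all the integrations below.

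\subsection{The zeros of the first variation}

\begin{lemma}\label{l.mass}
For every $d$, the function $M(t)=\int_{-\infty}^tx^q\phi$ is positive on $(-\infty,T)$.
\end{lemma}

\begin{proof}
By \eqref{origin}, $M>0$ near $-\infty$. Put $\Psi=x^q\phi+q(X-\alpha)M$, which tends to $0$ at $-\infty$. We use \eqref{Xdot}, the first formula of \eqref{two}, and the identity $\int_{-\infty}^tKx^q\phi=KM-\int_{-\infty}^t\dot KM$. They give
\[
\dot\Psi=q\dot XM-x^qX\xi=\frac XW\Big[qp'HM+\frac\mu{p-1}\,x^q\int_{-\infty}^t\dot KM\Big].
\]
If $M$ had a first zero $t_*<T$, then $\dot\Psi>0$ on $(-\infty,t_*)$. So $\dot M(t_*)=\Psi(t_*)>0$, which is impossible at a first zero.
\end{proof}

\begin{lemma}\label{l.zero}
If $d$ is critical, then $\xi>0$ and $\zeta>0$ on $(-\infty,T)$, and $\phi_T<0$. In particular $\dot\phi<0$ and $\dot\omega<0$.
\end{lemma}

\begin{proof}
The zeros of $\phi$ are simple, by \eqref{lin} and linear uniqueness. They do not accumulate at the endpoints. By \eqref{two}, $\int Kx^q\phi=0$, so there is at least one zero. We claim that there is only one.

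Suppose that $t_1<t_2$ are the first two zeros, so that $\xi(t_1)>0>\xi(t_2)$. Put
\[
\sigma=\max\{\eta(t_2),Z(t_2)\}>0,\qquad\psi=\sigma K-\dot K,\qquad X_0=\alpha+\sigma/\mu .
\]
By \eqref{two},
\begin{equation}\label{F}
F(t):=\int_{-\infty}^t\psi\,x^q\phi=(p-1)W\Big[(X_0-X)\xi-\frac{\dot X}X\,\phi\Big].
\end{equation}
We have $\dot\psi=\dot K(\sigma-\eta)$ and $\psi(t_2)\ge0$. Hence $\psi\ge0$ on $[t_2,+\infty)$. If $\psi$ is nonnegative and nonincreasing on $(-\infty,s]$ for some $s<T$, then Lemma~\ref{l.mass} gives
\begin{equation}\label{abel}
F(s)=\psi(s)M(s)-\int_{-\infty}^s\dot\psi M\ge0 .
\end{equation}

\emph{Step 1: $F(t_2)\ge0$.} If $\sigma=\eta(t_2)$, then \eqref{abel} applies with $s=t_2$.

Otherwise $\psi(t_2)=0<\dot\psi(t_2)$. The function $\sigma-\eta$ is nondecreasing, and $\limsup_{t\to-\infty}\psi=\sigma A>0$. So there is $t_0<t_2$ such that $\psi$ is nonnegative and nonincreasing on $(-\infty,t_0]$, while $\psi\le0$ on $[t_0,t_2]$. There are three cases.
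\begin{itemize}
\item If $t_0\ge t_1$, then $\psi\phi\ge0$ on $[t_0,t_2]$. So $F(t_2)\ge F(t_0)\ge0$ by \eqref{abel}.
\item If $t_0<t_1$ and $F(t_1)\ge0$, then $\psi\phi\ge0$ on $[t_1,t_2]$. So $F(t_2)\ge0$.
\item If $t_0<t_1$ and $F(t_1)<0$, then $X(t_1)>X_0$ by \eqref{F}. Since $X$ increases, $X(t_2)>X_0$, and \eqref{F} gives $F(t_2)>0$.
\end{itemize}

\emph{Step 2: contradiction.} By Step 1 and \eqref{F}, $X(t_2)\ge X_0$. Let $t_3$ be the next zero of $\phi$, or $t_3=T$ if there is none. On $(t_2,t_3)$ we have $\psi\phi\ge0$, so $F(t_3)\ge0$.

If $t_3<T$, then $\xi(t_3)>0$ and $X(t_3)>X_0$, so \eqref{F} gives $F(t_3)<0$. If $t_3=T$, then $\phi_T>0$, and \eqref{F} with \eqref{sys} gives
\[
F(T)=-(p-1)\,\phi_T\lim_{t\to T}WX<0 .
\]
Both cases are contradictory, and the claim is proved.

So $\phi$ changes sign exactly once, and $\phi_T<0$. By \eqref{two}, $W\xi$ first increases and then decreases. It vanishes at both endpoints, so $\xi>0$. Finally, $\dt(y\zeta)=(q-1)yX\xi>0$ and $y\zeta\to0$ at $-\infty$. Hence $\zeta>0$.
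\end{proof}

\subsection{Two Pohozaev functions}

Let $E=W(X/p'+Y/q)$. From \eqref{sys} and \eqref{sysY} we get $\dt(WX)=WX(p'Y-m)$ and $\dt(WY)=WY(n+Z-qX)$. So, for any $C^1$ function $\vartheta$ and any constant $c$,
\begin{equation}\label{poho}
\dt(\vartheta E-cW)=WX\Big[\frac{\dot\vartheta-m\vartheta}{p'}+c\Big]+WY\Big[\frac{\dot\vartheta+(n+Z)\vartheta}q-c\Big].
\end{equation}
We choose $(\vartheta,c)$ in two ways, each of which cancels one bracket. Put
\[
\theta=\frac{1-\eu^{m(t-T)}}m,\qquad\theta^*=\frac1{\eu^{nt}K}\int_{-\infty}^t\eu^{ns}K(s)\,ds,
\]
so that $\dot\theta=m\theta-1$ and $\dot\theta^*=1-(n+Z)\theta^*$. For $p=2$, the multiplier $\theta$ is the one used in \cite{NT}, following \cite{BN}. With $a=\theta X$ and $b=\theta^*Y$, define
\[
P=\theta E-\frac W{p'}=W\Big[\frac{\theta Y}q-\frac{1-a}{p'}\Big],\qquad
P^*=\theta^*E-\frac Wq=W\Big[\frac{\theta^*X}{p'}-\frac{1-b}q\Big].
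\]
We have $0<a<1$ by Lemma~\ref{l.X}. Since $u$ decreases, $b=u^{q-1}y^{-1}\int_0^rs^{n-1}\K\,ds$ also lies in $(0,1)$. Moreover
\begin{equation}\label{ab}
\dot a=\frac{aY}{p-1}-X(1-a),\qquad\dot b=Y(1-b)-(q-1)Xb .
\end{equation}

Combining \eqref{ab} with \eqref{linW}, we find
\begin{equation}\label{four}
\begin{aligned}
\dt\big(W(1-a)\zeta\big)&=W\Big[(q-1)X(1-a)\xi-\frac{aY\zeta}{p-1}\Big],\\
\dt\big(Wa\xi\big)&=W\Big[p'aY\xi-X(1-a)\xi-\frac{aY\zeta}{p-1}\Big],\\
\dt\big(Wb\zeta\big)&=W\big[(q-1)Xb\xi-qXb\zeta+Y(1-b)\zeta\big],\\
\dt\big(W(1-b)\xi\big)&=W\Big[(q-1)Xb\xi-\frac{Y(1-b)\zeta}{p-1}\Big].
\end{aligned}
\end{equation}
Hence the functions
\[
\nu=(1-a)\zeta-a\xi,\qquad\nu^*=b\zeta-(1-b)\xi
\]
satisfy
\begin{align}
\dt(W\nu)&=W\xi\,[\,qX(1-a)-p'aY\,]=-qp'X\xi P,\label{nu}\\
\dt(W\nu^*)&=W\zeta\,[\,p'Y(1-b)-qXb\,]=-qp'Y\zeta P^*.\label{nustar}
\end{align}
If $d$ is critical, then $W\nu$ and $W\nu^*$ vanish at both endpoints.

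\begin{lemma}\label{l.primal}
If $d$ is critical, then $\ell>m$ and $\nu>0$ on $(-\infty,T)$.
\end{lemma}

\begin{proof}
By \eqref{poho},
\[
\dot P=\frac{WYZ}{qm}\big(1-\eu^{-mT}\Lambda\big),\qquad\Lambda=\eu^{mt}\Big(1+\frac{n+m}Z\Big).
\]
In particular $\dot P<0$ near $T$. Next,
\[
\dot\Lambda=\frac{\eu^{mt}}Z\,D_1,\qquad D_1=(n+2m)Z+(n+m)(m-\eta).
\]
At a zero of $D_1$ we have $\eta-Z=m+\frac{mZ}{n+m}>0$. So $\dot Z>0$ there, and $D_1$ is strictly increasing nearby. Thus $D_1$ has at most one zero, and $\dot P$ has at most two. If $\ell\le m$, then $D_1>0$ by \eqref{etaell}, and $\dot P$ has at most one zero.

The function $P$ vanishes at both endpoints and is not identically zero. By \eqref{nu}, $\int X\xi P=0$, and $\xi>0$. So $P$ takes both signs, and $\dot P$ must change sign twice. Hence $\ell>m$, and the signs of $\dot P$ are $-,+,-$.

It follows that $P$ has exactly one zero, and is negative before it and positive after it. By \eqref{nu}, $W\nu$ first increases and then decreases. So it is positive.
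\end{proof}

\begin{lemma}\label{l.dual}
If $d$ is critical, then $\nu^*>0$ on $(-\infty,T)$.
\end{lemma}

\begin{proof}
Let $D(t)=\int_0^{+\infty}\eu^{-ns}\dot K(t-s)\,ds>0$. Then $\dot D=\dot K-nD$, and integration by parts gives $\theta^*=(1-D/K)/n$. By \eqref{poho},
\[
\dot P^*=\frac{WX}{p'}\Big(\dot\theta^*-m\theta^*+\frac mn\Big)=-\frac{WXD}{np'K}\,D_2,\qquad D_2=\frac{\dot K}D-n-m-Z .
\]
The ratio $\dot K(t-s)/\dot K(t)=\exp(-\int_{t-s}^t\eta)$ is nondecreasing in $t$. So $\dot K/D$ is nonincreasing.

We claim that $\dot D_2<0$ at every zero of $D_2$. If $\eta>Z$ there, then $\dot D_2\le-\dot Z<0$. If $\eta\le Z$, we use $\dot K/D=n+m+Z$ and $\dot D/D=m+Z$ to get
\[
\dot D_2=(n+m+Z)(\eta-m-Z)-Z(\eta-Z)=(n+m)(\eta-Z)-m(n+m+Z)<0 .
\]
So $\dot P^*$ has at most one zero, where it passes from negative to positive.

Now $P^*(-\infty)=0$, and $\int Y\zeta P^*=0$ by \eqref{nustar}. So $P^*$ is not monotone, and it has exactly one zero, being negative before it and positive after it. By \eqref{nustar}, $W\nu^*$ first increases and then decreases. So it is positive.
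\end{proof}

\subsection{The sign of the second derivative}

Introduce
\[
\Xi=2(q-1)\phi+(2-p)\omega,\qquad\Xi^*=(q-2)\phi+2\omega .
\]
In terms of $\xi$ and $\zeta$,
\begin{equation}\label{Xi}
\mu\Xi=p(q-1)\xi-(2q-p)\zeta,\qquad\mu\Xi^*=(pq+q-2p)\xi-q\zeta .
\end{equation}

\begin{lemma}\label{l.second}
If $d$ is critical, then $R''(d)$ is a positive multiple of
\[
\Sigma:=\int WX\xi^2\,\Xi=\frac1{(p-1)(q-1)}\int WY\zeta^2\,\Xi^* .
\]
\end{lemma}

\begin{proof}
Put $\CC=W(\xi\,\delta\zeta-\zeta\,\delta\xi)=\mu uy\,(\phi\,\delta\omega-\omega\,\delta\phi)$. By \eqref{origin}, $\CC(-\infty)=0$. By Lemma~\ref{l.end},
\[
\CC(T)=-\mu\,\phi_T\,y(T)\,|\dot u(T)|\,d^2R''(d)/R(d).
\]
Since $\phi_T<0$, this is a positive multiple of $R''(d)$.

Applying $\delta$ to \eqref{lin} gives
\[
\dt\delta\xi=X(\delta\xi+\xi^2)-\frac Y{p-1}(\delta\zeta-\zeta^2),\qquad
\dt\delta\zeta=(q-1)X(\delta\xi+\xi^2)-Y(\delta\zeta-\zeta^2).
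\]
The linear system for $(\xi,\zeta)$ has trace $X-Y=-\dot W/W$. From this and \eqref{lin} we compute
\begin{align*}
\dot\CC&=WX\xi^2\big((q-1)\xi-\zeta\big)+\frac{WY\zeta^2}{p-1}\big((p-1)\xi-\zeta\big),\\
\dt(W\xi^2\zeta)&=WX\xi^2\big((q-1)\xi+\zeta\big)-\frac{2WY\zeta^2\xi}{p-1},\\
\dt(W\xi\zeta^2)&=2(q-1)WX\xi^2\zeta-\frac{WY\zeta^2}{p-1}\big((p-1)\xi+\zeta\big).
\end{align*}
In view of \eqref{Xi}, these formulas give
\begin{align*}
\dt\big[\CC+(p-1)W\xi^2\zeta-W\xi\zeta^2\big]&=\mu WX\xi^2\,\Xi,\\
\dt\big[(q-1)\CC-(q-1)W\xi^2\zeta+W\xi\zeta^2\big]&=\frac\mu{p-1}WY\zeta^2\,\Xi^* .
\end{align*}
Integrating over $(-\infty,T)$ gives the two expressions for $\Sigma=\CC(T)/\mu$.
\end{proof}

\begin{proposition}\label{p.fold}
Assume $\Hell$ and $\Hc$. If $R'(d)=0$, then $\ell>\ell^*_p$ and $R''(d)>0$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{l.primal} and~\ref{l.second}, it remains to prove $\Sigma>0$.

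\emph{The case $p\le2$.} By Lemma~\ref{l.zero}, $\dot\Xi<0$. Moreover $\Xi(-\infty)>0$ and $\Xi(T)=(2q-p)\phi_T<0$. So $\Xi$ has a single zero $t_0$. The weight $\beta=(1-a)/\xi$ is positive. By \eqref{lin}, \eqref{ab} and Lemma~\ref{l.primal},
\[
\dot\beta=\frac{Y\nu}{(p-1)\xi^2}>0 .
\]
Hence $(\beta-\beta(t_0))\,\Xi\le0$, and
\begin{equation}\label{cheb}
\beta(t_0)\,\Sigma\ge\int WX\xi^2\beta\,\Xi=\int WX(1-a)\xi\,\Xi .
\end{equation}

From \eqref{lin}, \eqref{four} and \eqref{nu},
\begin{align*}
\dt\big(W(1-a)\xi\zeta\big)&=WX(1-a)\xi\big((q-1)\xi+\zeta\big)-\frac{WY\zeta}{p-1}\big(a\xi+(1-a)\zeta\big),\\
\dt\big(W\nu\zeta\big)&=W\xi\zeta\big(qX(1-a)-p'aY\big)+W\nu\dot\zeta .
\end{align*}
Take $p$ times the first identity minus twice the second. Using \eqref{Xi} and $p'Y\zeta+2\dot\zeta=-\dot\Xi$, we obtain
\[
\dt\Big(W\zeta\big[p(1-a)\xi-2\nu\big]\Big)=\mu WX(1-a)\xi\,\Xi+W\nu\,\dot\Xi .
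\]
The boundary terms vanish, so
\[
\mu\int WX(1-a)\xi\,\Xi=-\int W\nu\,\dot\Xi>0 .
\]
With \eqref{cheb}, this gives $\Sigma>0$.

\emph{The case $p>2$.} Now $q>2$, so $\dot\Xi^*<0$ by Lemma~\ref{l.zero}. Moreover $\Xi^*(-\infty)>0$ and $\Xi^*(T)=q\phi_T<0$. So $\Xi^*$ has a single zero $t_0$. The weight $\beta^*=(1-b)/\zeta$ is positive. By \eqref{lin}, \eqref{ab} and Lemma~\ref{l.dual},
\[
\dot\beta^*=\frac{(q-1)X\nu^*}{\zeta^2}>0 .
\]
As before,
\begin{equation}\label{chebstar}
\beta^*(t_0)\int WY\zeta^2\,\Xi^*\ge\int WY(1-b)\zeta\,\Xi^* .
\end{equation}

From \eqref{lin}, \eqref{four} and \eqref{nustar},
\begin{align*}
\dt\big(W(1-b)\xi\zeta\big)&=(q-1)WX\xi\big(b\zeta+(1-b)\xi\big)-WY(1-b)\zeta\Big(\xi+\frac\zeta{p-1}\Big),\\
\dt\big(W\nu^*\xi\big)&=W\xi\zeta\big(p'Y(1-b)-qXb\big)+W\nu^*\dot\xi .
\end{align*}
Take $q$ times the first identity plus $2(q-1)$ times the second. Using \eqref{Xi} and $2\dot\xi-qX\xi=\dot\Xi^*$, we obtain
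\[
\dt\Big(W\xi\big[q(1-b)\zeta+2(q-1)\nu^*\big]\Big)=\frac\mu{p-1}WY(1-b)\zeta\,\Xi^*+(q-1)W\nu^*\,\dot\Xi^* .
\]
The boundary terms vanish and $\nu^*\dot\Xi^*<0$. So the right-hand side of \eqref{chebstar} is positive, and $\Sigma>0$.
\end{proof}

\section{Proof of the theorems}\label{s.proofs}

\begin{proof}[Proof of Theorem~\ref{t.general}]
By Propositions~\ref{p.cont} and~\ref{p.limits}, $R:(0,+\infty)\to(0,+\infty]$ is continuous, $R(0^+)=+\infty$, and \eqref{limits} holds. Put $\RR_0=\inf R$. Then $R$ takes every value in $(\RR_0,+\infty)$ and no value below $\RR_0$.

If $\ell<\ell^*_p$, then $\RR_0=0$. If $\ell=\ell^*_p$, then $0<\RR_0\le\RR_*$. This proves (i) and (ii).

If $\ell>\ell^*_p$, then $R$ tends to $+\infty$ at both ends. So either $R\equiv+\infty$, or $\RR_0$ is finite and attained at some $d_0$. In the second case, every $\RR>\RR_0$ is attained on both sides of $d_0$. Proposition~\ref{p.cross} excludes the first case when $\II>0$. This proves (iii) and (iv).
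\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.exact} and Corollary~\ref{c.model}]
By Lemmas~\ref{l.incr} and~\ref{l.end}, $R$ is finite and $C^2$ on $(0,+\infty)$.

If $\ell\le\ell^*_p$, then $R'$ never vanishes, by Proposition~\ref{p.fold}. So $R$ decreases strictly from $+\infty$ to its limit in \eqref{limits}, which is $0$ or $\RR_*$. This proves (i) and (ii).

If $\ell>\ell^*_p$, then $R$ has a minimum point $d_0$, and every critical point is a strict local minimum. Two critical points would have a local maximum between them, so $d_0$ is the only one. Thus $R$ decreases strictly from $+\infty$ to $\RR_0=R(d_0)$ and then increases strictly to $+\infty$. This proves (iii).

The corollary is the case $\K=1+r^\ell$, with $\lambda=\RR^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sharp}]
(a) If $\II>0$, Proposition~\ref{p.cross} gives a solution. Let $\II\le0$. Then $\ell>N$, and $\int_0^{+\infty}\K'r^{-N}dr=N\II\le0$. Let $g$ be positive, continuous and strictly increasing on $(0,+\infty)$. The product $\K'\cdot(g-g(\rho))$ is nonpositive and not identically zero. Therefore
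\begin{equation}\label{neg}
\int_0^r\K'(s)\,s^{-N}g(s)\,ds<0\qquad\text{for all large }r .
\end{equation}

Let $S$ be the set of $d$ such that $H(r)<0$ for some $r\in(\rho,R(d))$. This set is open. If $d\in S$, then $H$ stays negative after that $r$, by \eqref{H}. Since $H$ is positive at a finite zero, $R(d)=+\infty$. Conversely, let $R(d)=+\infty$. Then $g=(r^mu)^q=r^Nx^q$ is strictly increasing by Lemma~\ref{l.X}, so \eqref{H} and \eqref{neg} give $d\in S$. Hence $S=\{d:R(d)=+\infty\}$, which is also closed.

As $d\to0$, we have $qH(r)/d^q\to\int_0^r\K's^n\,ds$ for each $r$. For large $r$ this limit is negative, by \eqref{neg} with $g=r^{n+N}$. So $S$ is nonempty, and therefore $S=(0,+\infty)$.

For an example with $\ell>N$, take $\K$ as in (a) with $\K=1+Br^\ell$ on $[0,1]$, $\K\le1+2B$ everywhere, and $\K=\frac12$ on $[2,+\infty)$. Then $\II<0$ if $B$ is small.

(b) Let $\K$ be continuous with $\K(0)=1$, and smooth with $\K'>0$ on $(0,+\infty)$. Given $\ell',B'>0$, we can modify $\K$ on an arbitrarily short interval $[0,\rho']$, keeping these properties, so that it equals $1+B'r^{\ell'}$ near $0$. The uniform size of the change is at most $\K(\rho')-1$. By Proposition~\ref{p.cont}, any finite set of strict inequalities between values $R(d_j)$ and $1$ survives if $\rho'$ is small.

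Perform this modification repeatedly, alternating $\ell'<\ell^*_p$ and $\ell'>\ell^*_p$. By \eqref{limits}, we obtain $d_1<\dots<d_{k+1}$ with $R(d_j)<1$ for odd $j$ and $R(d_j)>1$ for even $j$. A last modification, with $(\ell',B')=(\ell,B)$, gives the required $\K$. Indeed, $R(d)=1$ has a root in each interval $(d_j,d_{j+1})$.

If $\ell=\ell^*_p$ and $\RR_*>1$, then $\RR_0\le R(d_1)<1<\RR_*$. So the infimum of $R$ is smaller than its limits at both ends, and it is attained.
\end{proof}

\end{document}
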